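\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
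\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\bt}{\boldsymbol{t}}

\title{B\'ezout bounds for Noetherian operators and their specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, H\"ark\"onen, Krone and Leykin showed that the Noetherian operators of a primary ideal specialize, at a general point, to a basis of a local dual space.
We determine the points at which such a specialization is possible, and we make the theorem effective.
For an isolated component of codimension $c$ of any ideal generated in degrees at most $\delta$, the exceptional points lie on a proper hypersurface section of degree less than $c\delta^c$, and the operators can be chosen with coefficients of degree less than $(c+2)\delta^c$.
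The exponent $c$ is optimal.
For generic complete intersections, and for all ideals when $c\le 3$, we obtain bounds that are attained.
We also extend the specialization theorem to embedded primes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Generators can be an expensive way to record a component of a polynomial ideal.
Even for a prime component, their degrees may have to be doubly exponential in the number of variables \cite{Chistov}.
An alternative is to record the underlying variety, together with differential conditions along it.

\begin{definition}
Let $Q$ be a $P$-primary ideal in a polynomial ring.
Differential operators $N_i$ with polynomial coefficients form a \emph{set of Noetherian operators} for $Q$ if $Q=\{f \mid N_i\bullet f\in P \text{ for all } i\}$.
\end{definition}

Symbolic algorithms for such operators are given in \cite{DSS,CHS,CHKL}, and ideals with embedded primes are treated in \cite{CS,CHL}.
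The link with numerical algebraic geometry is the specialization theorem of Chen, H\"ark\"onen, Krone and Leykin \cite[Theorem 4.1]{CHKL}.
We recall it in notation that is kept until Section~\ref{sec:embedded}.

Let $\KK$ be algebraically closed of characteristic $0$, and let $R=\KK[\bt,\xx]$, where $\bt=(t_1,\dots,t_d)$, $\xx=(x_1,\dots,x_c)$, $c\ge1$ and $n=d+c$.
Let $I\subset R$ be generated in degrees at most $\delta$, and let $P$ be a minimal prime of $I$ of height $c$ with $P\cap\KK[\bt]=0$.
Write $Q$ for the $P$-primary component of $I$, and put
\[
V=\VV(P),\qquad e=\deg V,\qquad m=\length R_P/I_P .
\]
For $p=(\bt_0,\xx_0)\in V$, the local dual space of $I+(\bt-\bt_0)$ at $p$ is
\[
\DD_p[I]=\{D\in\KK[\partial_{\xx}] \mid (D\bullet f)(p)=0\text{ for all }f\in I\}.
\]
Evaluating the coefficients of $N\in R[\partial_{\xx}]$ at $p$ gives its \emph{specialization} $N|_p\in\KK[\partial_{\xx}]$.
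We call $p$ \emph{good} for $I$ if some minimal set of Noetherian operators for $Q$ in $R[\partial_{\xx}]$ specializes to a spanning set of $\DD_p[I]$.
The theorem of \cite{CHKL} shows, for $I=Q$, that any such set does so when $\bt_0$ is general.
The operators are then reconstructed by interpolation, raising the degree of the ansatz until it succeeds.

The theorem bounds neither the exceptional set nor the degree at which the interpolation stops.
The best general estimates we know of come from minors of Macaulay matrices.
For square systems these minors are the multiplicity operators of Binyamini and Novikov \cite{BN}, which detect multiplicity greater than $m$ and have degree $\binom{m+c}{c}-m$ in the Taylor coefficients of the equations.
Cramer's rule similarly bounds the coefficients of Noetherian operators by $\delta\binom{m+c}{c}$.
Since $m$ can be as large as $\delta^c$, these estimates are of order $\delta^{c^2+1}$ for fixed $c$.

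\medskip

We show that the true order of both quantities is the B\'ezout number $\delta^c$.
Say that $\bt$ is in \emph{Noether position} if the closure of $V$ in $\PP^n$ has no point at infinity with $\bt=0$.
A general linear change of coordinates achieves this.

\begin{theorem}\label{thm:main}
Put $\beta=\delta^{c-1}(c\delta-c+1)$.
\begin{enumerate}
\item A point $p\in V$ is good if and only if $V$ is the only component of $\VV(I)$ through $p$, the projection $\bt\colon V\to\KK^d$ is \'etale at $p$, and $R/I$ is Cohen--Macaulay at $p$.
\item There is a polynomial outside $P$, of degree at most $\beta-m$, that vanishes at every point of $V$ that is not good.
\item If $\bt$ is in Noether position, then $Q$ has a minimal set of Noetherian operators in $R[\partial_{\xx}]$ whose coefficients have degree at most
\[
\beta-c(\delta-1)-1 .
\]
For arbitrary $\bt$ the same holds after adding $2(m-1)(e-1)$ to this bound.
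\end{enumerate}
One may take $\beta=\delta^c$ in each of the following cases:
\begin{enumerate}[(a)]
\item $I_P$ is generated by $c$ elements;
\item $c\le3$;
\item $I$ is the dehomogenization of an ideal of height at least $c-1$ generated by forms of degree at most $\delta$, provided that the statement \textup{(EGH)} below holds.
\end{enumerate}
With $\beta=\delta^c$, the bound in \textup{(2)} and the displayed bound in \textup{(3)} are attained for every $c\ge1$ and $\delta\ge2$.
\end{theorem}

As $me\le\delta^c$, all these bounds are less than $(c+2)\delta^c$.
They do not depend on $n$, on the number of generators, or on the other associated primes of $I$.
Case (c), which includes all homogeneous primary ideals, uses the following instance of the Eisenbud--Green--Harris conjecture \cite{EGH}.
\begin{quote}
(EGH) Over a field of characteristic $0$, a homogeneous ideal in variables $z_1,\dots,z_k$ that contains a regular sequence of $k$ forms of degree $\delta$ has the Hilbert function of a homogeneous ideal containing $z_1^\delta,\dots,z_k^\delta$.
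\end{quote}
A proof is announced in the preprint \cite{OAI}.
Nothing here other than case (c) depends on it.
For $c\ge4$ we do not know whether $\beta=\delta^c$ works for all ideals; the general value of $\beta$ exceeds it by a factor smaller than $c$.

The main content of Theorem~\ref{thm:main} is in parts (2) and (3).
Part (1) is an application of standard multiplicity theory, and is close to the description of Cohen--Macaulay points of a nonreduced space in \cite[Section 3]{AL}.
The passage from an Ext module to Noetherian operators is known from the theory of residue currents \cite{Bjork,Andersson}.
Our task is to find elements of low degree in that module, and to make the passage without losing degree.

\medskip

Section~\ref{sec:prelim} collects two preliminary facts, and Section~\ref{sec:point} characterizes the good points.
Section~\ref{sec:canonical} contains the main estimates, which come from a projection that makes $V$ a hypersurface.
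Section~\ref{sec:operators} converts them into operators, gives the extremal examples, and draws the consequences for interpolation.
Section~\ref{sec:embedded} extends specialization to embedded primes.

\section{Preliminaries}\label{sec:prelim}

Let $A=R/P$ and $L=\Frac A$, and let $\xi\in A^c$ be the image of $\xx$.
Write $A_{\le k}$ for the image of the polynomials of degree at most $k$; it is zero if $k<0$.
The coefficients of a Noetherian operator matter only modulo $P$, so we regard operators as elements of $A[\partial_{\xx}]$ that map $R$ to $A$.

\subsection{Operators as functionals}
Consider the Taylor map $\tau\colon R\to A[\yy]$ given by $\tau(f)=f(\bt,\xi+\yy)$.
An operator $\sum a_\alpha\partial_{\xx}^\alpha$ is the composite of $\tau$ with the $A$-linear functional $\yy^\alpha\mapsto\alpha!\,a_\alpha$, and we identify it with this functional.
Since $L$ is finite and separable over $\KK(\bt)$, the map $\tau$ identifies the completion of $R_P$ with $L[[\yy]]$.
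Hence
\[
E:=\KK(\bt)\otimes_{\KK[\bt]}R/Q=R_P/I_P=L[[\yy]]/(\tau(I))
\]
is a local $L$-algebra of dimension $m$, and $(\yy)^mE=0$.
Let $\cN\subseteq A[\partial_{\xx}]$ be the module of operators that kill $I$.

\begin{lemma}[cf.\ {\cite[Section 3]{CHKL}}, \cite{CHS}]\label{lem:functionals}
We have $\cN=\Hom_A(G,A)$ for $G=A[\yy]/((\tau(I))+(\yy)^m)$, and $\cN\otimes_AL=\Hom_L(E,L)$.
A subset of $A[\partial_{\xx}]$ is a set of Noetherian operators for $Q$ if and only if it lies in $\cN$ and spans $\Hom_L(E,L)$.
The minimal sets are the bases.
\end{lemma}
\begin{proof}
Since $\tau(R)$ spans $A[\yy]$ over $A$, a functional that kills $\tau(I)$ kills the ideal it generates.
It has finite order, so it factors through $E=G\otimes_AL$.
This gives the two equalities.
The kernel of $R\to E$ is $Q$, and each element of $E$ is carried into the image of $R$ by a nonzero element of $\KK[\bt]$.
So a subset of $\cN$ has common kernel $Q$ on $R$ exactly when it has common kernel $0$ on $E$.
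\end{proof}

\subsection{A rational parametrization}
The next lemma is the classical parametrization of Kronecker.

\begin{lemma}\label{lem:kronecker}
There are a $\KK$-linear combination $\zeta$ of $\xi_1,\dots,\xi_c$ and polynomials $F_0,\dots,F_c\in\KK[\bt,z]$ of degree at most $e$ such that $J:=(\partial_zF_0)(\bt,\zeta)\in A_{\le e-1}$ is nonzero and
\[
F_0(\bt,\zeta)=0,\qquad J\xi_j=F_j(\bt,\zeta)\quad(1\le j\le c).
\]
The projection $V\to\KK^d$ is \'etale wherever $J\neq0$.
\end{lemma}
\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_c)$ be indeterminates, and let $\Phi\in\KK[\lambda,\bt,z]$ be irreducible with $\Phi(\lambda,\bt,\lambda\cdot\xi)=0$.
Over $\KK(\lambda)$ it defines the closure of a linear image of $V$, so its degree in $(\bt,z)$ is at most $e$.
At $z=\lambda\cdot\xi$ we have $\partial_z\Phi\ne0$ by separability, and $\partial_{\lambda_j}\Phi+\xi_j\partial_z\Phi=0$ by differentiation.
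Specialize $\lambda$ to a general point of $\KK^c$, and take $F_0=\Phi$ and $F_j=-\partial_{\lambda_j}\Phi$.
Then $A_J$ is a quotient of the \'etale $\KK[\bt]$-algebra $(\KK[\bt,z]/(F_0))_{\partial_zF_0}$.
That algebra is a product of domains of dimension $d$, and the $d$-dimensional domain $A_J$ must be one of the factors.
\end{proof}

\section{Specialization at a given point}\label{sec:point}

The following proposition contains Theorem~\ref{thm:main}(1).

\begin{proposition}\label{prop:good}
For $p=(\bt_0,\xx_0)\in V$ the following are equivalent:
\begin{enumerate}[(i)]
\item $p$ is good;
\item $\dim_\KK\DD_p[I]=m$;
\item $V$ is the only component of $\VV(I)$ through $p$, the map $V\to\KK^d$ is \'etale at $p$, and $(R/I)_p$ is Cohen--Macaulay.
\end{enumerate}
\end{proposition}
\begin{proof}
By Macaulay duality, $\dim_\KK\DD_p[I]$ is the length of $(R/I)_p/(\bt-\bt_0)$.
Each of the three conditions makes this length finite.
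So we may assume that $\bt-\bt_0$ is a system of parameters of $(R/I)_p$.
The associativity formula for Hilbert--Samuel multiplicities gives
\begin{equation}\label{eq:chain}
\dim_\KK\DD_p[I]\ \ge\ \mult(\bt-\bt_0;(R/I)_p)\ \ge\ m\cdot\mult(\bt-\bt_0;A_p)\ \ge\ m .
\end{equation}
The first inequality is an equality exactly when $(R/I)_p$ is Cohen--Macaulay \cite[Section 4.7]{BH}.
In that case $(R/I)_p$ is equidimensional, so the second is an equality exactly when $P$ is its only minimal prime.
If the third is an equality, then $A_p$ is an excellent local domain of multiplicity one, hence regular \cite[Theorem 40.6]{Nagata}.
Then $A_p/(\bt-\bt_0)=\KK$, which means that the projection is \'etale at $p$.
The converse is clear.
Thus (ii) and (iii) are equivalent.

A minimal set has $m$ elements, so (i) and \eqref{eq:chain} imply (ii).
Now assume (ii).
The $m$-th power of the maximal ideal of $(R/I)_p/(\bt-\bt_0)$ is zero, so this ring is the fiber at $p$ of the module $G$ in Lemma~\ref{lem:functionals}.
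The fiber has dimension $m$, which is the rank of $G$.
Hence $G_p$ is free, and $\cN=\Hom_A(G,A)$ surjects onto the dual of the fiber, which is $\DD_p[I]$.
Lift a basis of $\DD_p[I]$ to $\cN$.
The $m$ lifts are independent over $L$, so they form a minimal set of Noetherian operators.
\end{proof}

\section{Degree bounds via the canonical module}\label{sec:canonical}

Let $S=R[w]$ with the standard grading, and let $\fp$ and $\fq$ be the homogenizations of $P$ and $Q$.
Let $\fa=(f_1,\dots,f_r)\subset S$ be an ideal generated by forms of degree exactly $\delta$ that dehomogenizes to $I$.
Then $\fp$ is a minimal prime of $\fa$ with primary component $\fq$, and $\deg S/\fq=me$.
In case (c) of Theorem~\ref{thm:main} we choose $\fa$ of height at least $c-1$, by truncating the given homogeneous ideal.
Put
\[
\overline V=\Proj S/\fp,\qquad \Omega=\Ext^c_S(S/\fq,S),\qquad s=(c-1)(\delta-1).
\]
Note that $\delta+s=c\delta-c+1$.
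This section is devoted to the following result.

\begin{theorem}\label{thm:canonical}
Let $\beta=\delta^{c-1}(\delta+s)$, or let $\beta=\delta^c$ in any of the cases \textup{(a)}, \textup{(b)}, \textup{(c)}.
\begin{enumerate}
\item There is a form $h\notin\fp$ of degree at most $\beta-me$ such that $\fa S_h=\fq S_h$ and $(S/\fq)_h$ is Cohen--Macaulay.
\item $\Omega_\fp$ is generated by homogeneous elements of $\Omega$ of degree at most $\beta-me-c\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), given Theorem~\ref{thm:canonical}]
Dehomogenize $h$ and multiply it by a representative of $J$ of degree at most $e-1$.
The product lies outside $P$ and has degree at most $\beta-me+e-1\le\beta-m$.
Condition (iii) of Proposition~\ref{prop:good} holds at every point of $V$ where the product is nonzero.
\end{proof}

\subsection{Complete intersections}
We add one equation at a time and discard the unwanted components, as in proofs of the effective Nullstellensatz \cite{Kollar}.
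The first nonzero Ext module does not see embedded components, so these cost nothing.

\begin{lemma}\label{lem:avoid}
Let $\fc\subseteq S$ be homogeneous and unmixed of height at most $n$, with no associated prime contained in $\fp$.
Then $\fc\setminus\fp$ contains a form of degree at most $\deg S/\fc$.
The same holds for $\fc=S$, with degree $0$.
\end{lemma}
\begin{proof}
A projective variety of degree $k$ is cut out set-theoretically by cones of degree at most $k$ \cite{Mumford}.
So each associated prime $\fr$ of $\fc$ contains a form outside $\fp$ of degree at most $\deg S/\fr$.
Raise it to the power $\length (S/\fc)_\fr$, and multiply over all $\fr$.
\end{proof}

\begin{lemma}\label{lem:ci}
Let $g_1,\dots,g_k\in\fp$ be forms of degree $\delta$ that are a regular sequence in $S_\fp$.
Put $\fb_k=(g_1,\dots,g_k)S_\fp\cap S$ and $\nu_k=\deg S/\fb_k$.
There is a form $h_k\notin\fp$ of degree at most $\delta^k-\nu_k$ such that $\fb_kS_{h_k}=(g_1,\dots,g_k)S_{h_k}$, and such that $\Ext^k_S(S/\fb_k,S)$ is generated at $\fp$ by one element of degree $\deg h_k-k\delta$.
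\end{lemma}
\begin{proof}
For $k=0$ take $h_0=1$.
We pass from $k$ to $k+1$.
The ideal $\fb_k$ is unmixed of height $k$, and $g=g_{k+1}$ is a nonzerodivisor modulo $\fb_k$.
The unmixed part of $(\fb_k,g)$ is $\fb_{k+1}\cap\fc$, where $\fc$ collects the components whose primes are not contained in $\fp$.
Thus $\deg S/\fc=\delta\nu_k-\nu_{k+1}$.
Choose $h'\in\fc\setminus\fp$ by Lemma~\ref{lem:avoid}, and set $h_{k+1}=h_kh'$.
Then
\[
\deg h_{k+1}\le\delta(\delta^k-\nu_k)+\delta\nu_k-\nu_{k+1}=\delta^{k+1}-\nu_{k+1}.
\]
After inverting $h_{k+1}$, the ideal $(\fb_k,g)$ equals $(g_1,\dots,g_{k+1})$ and has height $k+1$.
It is therefore unmixed, and so it equals $\fb_{k+1}$.

Finally, consider the maps of degree zero
\begin{multline*}
\Ext^k_S(S/\fb_k,S)(\delta)\longrightarrow\Ext^{k+1}_S(S/(\fb_k,g),S)\\
\cong\Ext_S^{k+1}(S/(\fb_{k+1}\cap\fc),S)\longrightarrow\Ext_S^{k+1}(S/\fb_{k+1},S)(\deg h').
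\end{multline*}
The first is the connecting map for multiplication by $g$.
It is surjective at $\fp$ because $(S/\fb_k)_\fp$ is Cohen--Macaulay.
The isomorphism holds because the two ideals agree in codimension $k+1$.
The last map is induced by $h'\colon(S/\fb_{k+1})(-\deg h')\to S/(\fb_{k+1}\cap\fc)$, and is an isomorphism at $\fp$.
The image of the previous generator has the required degree.
\end{proof}

Taking for the $g_i$ a sequence of $c$ general linear combinations of the $f_j$, we see in particular that $me\le\delta^c$.

\begin{proof}[Proof of Theorem~\ref{thm:canonical} in case \textup{(a)}]
By Nakayama's lemma, $c$ of the $f_j$ generate $\fa S_\fp$.
Apply Lemma~\ref{lem:ci} to them.
Then $\fb_c=\fq$, and $\fq S_{h_c}=\fa S_{h_c}$ is a complete intersection.
\end{proof}

This covers $c=1$, so for the rest of the section we assume $c\ge2$.

\subsection{Projection to codimension one}
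Let $\fb\subseteq\fq$ be a homogeneous unmixed ideal of height $c-1$.
Put $B=S/\fb$, $\nu=\deg B$ and $X=\Proj B$, so that $\dim X=d+1$.
Let $T\subset S$ be the polynomial ring generated by $d+2$ general linear forms, and write $S=T[\zz]$ with linear forms $\zz=(z_1,\dots,z_{c-1})$.
Then $B$ is a finite torsion-free $T$-module of rank $\nu$, and $\fp\cap T=(F)$ is principal.
Let $\OO=T_{(F)}$, a discrete valuation ring, and let $\kappa$ be its residue field.
Unadorned tensor products in this section are over $T$.

\begin{lemma}\label{lem:projection}
Fix a closed set $Z\subset X$ of dimension at most $d$ that does not contain $\overline V$.
For general $T$, every finite graded $B$-module supported on $Z$ is killed by $-\otimes\OO$.
\end{lemma}
\begin{proof}
Pick $p\in\overline V\setminus Z$.
The cone over $Z$ with vertex $p$ has dimension at most $d+1$.
The center of the projection $\pi\colon X\to\Proj T$ is a general linear space of dimension $c-2$, so it misses this cone.
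Hence $\pi(p)\notin\pi(Z)$, and $\pi(Z)$ does not contain the hypersurface $\pi(\overline V)=\VV(F)$.
\end{proof}

For finite graded torsion-free $T$-modules $M'\subseteq M$ of equal rank, define the \emph{index} $[M:M']$ to be the product of the forms $q^{\length(M/M')_{(q)}}$, where $q$ runs over the irreducible forms of $T$ up to scalars.
The index is multiplicative in towers.
If both modules are free, it is the determinant of the inclusion.
If $M'$ is free, then $[M:M']\cdot M\subseteq M'$, because $M'$ is the intersection of its localizations at primes of height one.

Graded local duality over $S$ and over $T$ \cite[Section 3.6]{BH} gives an isomorphism of graded $S$-modules
\begin{equation}\label{eq:duality}
\Omega\cong\Ext^1_T(S/\fq,T)(c-1).
\end{equation}
This uses only that $S/\fq$ is finite over $T$.

\begin{lemma}\label{lem:index}
Let $B'\supseteq\fa B$ be a homogeneous ideal of $B$, and put $M=B'\cap\fq B$.
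Let $h'\in S\setminus\fp$ be a form whose image lies in $B'$, such that $\fb S_{h'}\subseteq\fa S_{h'}$ and $B_{h'}$ is Cohen--Macaulay.
Let $u_1,\dots,u_\rho\in\fa B$ be homogeneous elements that form an $\OO$-basis of $M\otimes\OO$, and put $U=\bigoplus Tu_i$.
Then there is a form $h\notin\fp$ with
\[
\deg h=\deg h'+\deg[B':U]-me
\]
such that $\fa S_h=\fq S_h$ and $(S/\fq)_h$ is Cohen--Macaulay.
Moreover, $\Omega$ is generated at $\fp$ by elements of the degrees $\deg h-\deg u_i-c+1$.
\end{lemma}
\begin{proof}
Put $h''=[M:U]$ and $h=h'h''$.
As $F$ does not divide $h''$, we have $h\notin\fp$.
The submodule $B'/M$ of $S/\fq$ agrees with $S/\fq$ at $\fp$, so $\deg[B':M]=me$.
This gives the degree of $h$.

We have $h'\fq B\subseteq M$ and $h''M\subseteq U\subseteq\fa B$.
Therefore $\fq S_h=(\fa+\fb)S_h=\fa S_h$.
The module $M_{h''}=U_{h''}$ is free over $T_{h''}$, so its localization $M_h=\fq B_h$ is a maximal Cohen--Macaulay module over the Cohen--Macaulay ring $B_h$.
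The ideal $\fq B_h$ has height one, and the depth lemma shows that $B_h/\fq B_h$ is Cohen--Macaulay.

Define $\varphi_i\in\Hom_T(M,T)$ by $h''v=\sum_i\varphi_i(v)u_i$.
Then $\varphi_i$ has degree $\deg h''-\deg u_i$, and the $\varphi_i$ form a basis of $\Hom_T(M,T)\otimes\OO$.
Consider
\[
\Hom_T(M,T)\longrightarrow\Ext^1_T(B'/M,T)\longrightarrow\Ext_T^1(S/\fq,T)(\deg h'),
\]
where the second map is induced by $h'\colon(S/\fq)(-\deg h')\to B'/M$.
After tensoring with $\OO$ the first map is surjective, because $B'\otimes\OO$ is free.
The second is then bijective, because on $S/\fq$-modules tensoring with $\OO$ is localization at $\fp$.
Now apply \eqref{eq:duality}.
\end{proof}

\subsection{Arbitrary ideals}
To find $u_i$ of low degree we use a known interpolation property of isolated zeros; compare \cite{CP}.

\begin{lemma}\label{lem:bezoutian}
Let $\kappa$ be a field, let $g_1,\dots,g_k\in\kappa[z_1,\dots,z_k]$ have degree at most $\delta$, and let $C$ be a localization of $\kappa[\zz]/(g_1,\dots,g_k)$ at one element.
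If $\dim_\kappa C<\infty$, then $C$ is spanned by the monomials of degree at most $k(\delta-1)$.
\end{lemma}
\begin{proof}
The ring $C$ is a product of local rings $C_i$ at isolated zeros.
Write $g_i(\zz)-g_i(\zz')=\sum_ja_{ij}(z_j-z_j')$ with $\deg a_{ij}\le\delta-1$, and let $\Delta\in C\otimes_\kappa C$ be the image of $\det(a_{ij})$.
By Cramer's rule each $z_j-z'_j$ kills $\Delta$, so the component of $\Delta$ in $C_i\otimes_\kappa C_l$ is zero for $i\ne l$.
By the theorem of Scheja and Storch \cite[Satz 3.3]{SS} (see also \cite[Section 4]{BMP}), its component in $C_i\otimes_\kappa C_i$ induces an isomorphism $\Hom_\kappa(C_i,\kappa)\to C_i$.
So every element of $C$ is $(1\otimes\varphi)(\Delta)$ for some functional $\varphi$.
Such an element is represented by a polynomial of degree at most $k(\delta-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical} for $\beta=\delta^{c-1}(\delta+s)$]
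Let $g_1,\dots,g_{c-1}$ be general $\KK$-linear combinations of the $f_j$.
By Bertini's theorem they define a smooth scheme of codimension $c-1$ away from $\VV(\fa)$.
A minimal prime of $(g_1,\dots,g_{c-1})$ contained in $\fp$ has height less than $c$, so it does not contain $\fa$.
Thus the $g_i$ are a regular sequence in $S_\fp$, and $\fb=(g_1,\dots,g_{c-1})S_\fp\cap S$ is a radical ideal.
Lemma~\ref{lem:ci} gives $h'\notin\fp$ of degree at most $\delta^{c-1}-\nu$ with $B_{h'}=(S/(g_1,\dots,g_{c-1}))_{h'}$.
This ring is Cohen--Macaulay.

Take $B'=B$, so that $M=\fq B$.
The modules $B/h'B$ and $M/\fa B$ vanish at $\fp$, and every component of $X$ contains $\overline V$.
So their supports have dimension at most $d$.
By Lemma~\ref{lem:projection} we may assume that $h'$ is a unit in $B\otimes\OO$ and that $M\otimes\OO=\fa B\otimes\OO$.
Then
\[
B\otimes\kappa=\bigl(\kappa[\zz]/(g_1,\dots,g_{c-1})\bigr)_{h'} .
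\]
By Lemma~\ref{lem:bezoutian} and Nakayama's lemma, the $\zz^\alpha$ with $|\alpha|\le s$ generate $B\otimes\OO$ over $\OO$.
Hence the $f_j\zz^\alpha$ with $|\alpha|\le s$ generate $M\otimes\OO$, which is free of rank $\nu$.
Choose a basis $u_1,\dots,u_\nu$ among them, so that $\deg u_i\le\delta+s$.

Since $B$ is reduced and the characteristic is $0$, the trace form of $B\otimes\Frac T$ is nondegenerate.
It takes values in $T$ on $B$, since $T$ is normal.
So the discriminant $\det(\Tr(u_iu_j))$ is a nonzero form of degree $2\sum\deg u_i$.
Comparing the $u_i$ with a basis of $B$ at each prime of $T$ of height one shows that $[B:U]^2$ divides the discriminant.
Consequently $\deg[B:U]\le\sum\deg u_i$.
The form $h$ of Lemma~\ref{lem:index} therefore satisfies
\begin{align*}
\deg h&\le\delta^{c-1}-\nu+\nu(\delta+s)-me\le\beta-me,\\
\deg h-\deg u_i&\le\delta^{c-1}-\nu+(\nu-1)(\delta+s)-me\le\beta-me-(\delta+s).
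\end{align*}
Both assertions follow, since $\delta+s+c-1=c\delta$.
\end{proof}

\subsection{Removing the factor $c$}
If $B$ can be chosen to be a global complete intersection, then it is free over $T$, and a determinant can replace the discriminant.
We then need to control the average degree of a monomial basis.

\begin{lemma}\label{lem:mean}
Let $\kappa$ be a field of characteristic $0$, and let $g_1,\dots,g_{c-1}\in\kappa[z_1,\dots,z_{c-1}]$ have degree $\delta$, with leading forms that are a regular sequence.
Assume $c\le3$, or assume \textup{(EGH)}.
Then a quotient ring $C$ of $\kappa[\zz]/(g_1,\dots,g_{c-1})$ of dimension $\ell$ over $\kappa$ has a monomial basis whose degrees sum to at most $\ell s/2$.
If $0<\ell<\delta^{c-1}$, the bound improves to $(\ell-1)s/2$.
\end{lemma}
\begin{proof}
The leading forms define a Gorenstein algebra $C^\circ$ of length $\delta^{c-1}$ and socle degree $s$.
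The associated graded ring of $C$ for the degree filtration is a quotient of $C^\circ$.
Let $H$ be its Hilbert function.
Then $C$ has a monomial basis with degree sum $\sum_j jH(j)$.

We claim that $H(s-j)\le H(j)$ for $j\le s/2$.
Suppose that $c\le3$.
If $H(j)=\dim C^\circ_j$, the claim follows from $\dim C^\circ_{s-j}=\dim C^\circ_j$.
Otherwise $H(j)\le j$, as there are at most two variables, and by Macaulay's theorem \cite[Section 4.2]{BH} the function $H$ is nonincreasing from degree $j$ on.
Under (EGH), $H$ is the Hilbert function of a graded quotient of $\kappa[\zz]/(z_1^\delta,\dots,z_{c-1}^\delta)$.
In this ring, and hence in its graded quotients, multiplication by $(\sum z_i)^{s-2j}$ maps degree $j$ onto degree $s-j$ \cite{Stanley}.
This proves the claim.
Now
\[
\sum_jjH(j)=\frac{\ell s}2-\sum_{j<s/2}\Bigl(\frac s2-j\Bigr)\bigl(H(j)-H(s-j)\bigr).
\]
If $0<\ell<\delta^{c-1}$, then $H(0)=1$ and $H(s)=0$, so the term with $j=0$ equals $s/2$.
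\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical} in cases \textup{(b)} and \textup{(c)}]
Suppose first that $\fa$ has height at least $c-1$.
Let $\fb$ be generated by a regular sequence $g_1,\dots,g_{c-1}$ of forms of degree $\delta$ in $\fa$.
Then $B$ is Cohen--Macaulay, and it is free over $T$ of rank $\nu=\delta^{c-1}$, with a basis whose degrees sum to $\nu s/2$.
Since $B$ is finite over $T$, the parts of the $g_i$ of degree $\delta$ in $\zz$ are a regular sequence.
So Lemma~\ref{lem:mean} applies to quotients of $B\otimes\kappa$ and of $B\otimes\Frac T$.

Let $B'\subseteq B$ be the image of the intersection of the primary components of $\fa$ of height $c-1$, with $B'=B$ if there are none.
Let $\rho$ be the rank of $B'$ over $T$.
Lemma~\ref{lem:avoid} gives $h'\notin\fp$ of degree at most $\nu-\rho$ with image in $B'$.
Put $M=B'\cap\fq B$.
The module $M/\fa B$ vanishes at $\fp$ and at the minimal primes of $B$.
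By Lemma~\ref{lem:projection} we may assume that $M\otimes\OO=\fa B\otimes\OO$.

The $B\otimes\kappa$-module $M\otimes\kappa$ has dimension $\rho$ over $\kappa$ and is generated by the $f_j$.
Renumber so that $f_1,\dots,f_k$ is an irredundant generating set.
If $k=1$, then $\fa S_\fp=(g_1,\dots,g_{c-1},f_1)S_\fp$ by Nakayama's lemma, and case (a) applies.
So let $k\ge2$.
Filter $M\otimes\kappa$ by the submodules generated by $f_1,\dots,f_j$.
The successive quotients are nonzero cyclic modules, of dimensions $\ell_j$ with $\sum\ell_j=\rho\le\nu$.
In particular $0<\ell_j<\nu$.
Multiply $f_j$ by the monomial basis that Lemma~\ref{lem:mean} provides for the $j$-th quotient.
Together these products form a basis $u_1,\dots,u_\rho$ of $M\otimes\OO$, and
\[
\sum\deg u_i\le\rho\delta+(\rho-2)s/2 .
\]
The same lemma gives monomials $v_1,\dots,v_{\nu-\rho}$ that form a basis of $(B/B')\otimes\Frac T$, with degree sum at most $(\nu-\rho)s/2$.
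Put $U=\bigoplus Tu_i$ and $U'=U\oplus\bigoplus Tv_i$.
Since $B'\cap U'=U$, the module $B'/U$ embeds in $B/U'$.
Hence
\[
\deg[B':U]\le\deg[B:U']=\sum\deg u_i+\sum\deg v_i-\nu s/2\le\rho\delta-s .
\]
Lemma~\ref{lem:index} now gives $\deg h\le\nu-\rho+\rho\delta-s-me\le\delta^c-s-me$.
As $\deg u_i\ge\delta$, it also shows that $\Omega$ is generated at $\fp$ in degrees at most $\delta^c-me-c\delta$.

It remains to treat $c=3$ when $\fa$ has height one.
Write $\fa=q\fa'$, where $q$ is the greatest common divisor of the $f_j$.
Then $q\notin\fp$, and $\fa'$ has height at least two, has $\fp$-primary component $\fq$, and is generated in degree $\delta'=\delta-\deg q\ge1$.
Apply the above to $\fa'$, and multiply the resulting $h$ by $q$.
The bounds follow because $x^3-x$ and $x^3-3x$ are nondecreasing for $x\ge1$.
\end{proof}

\section{Noetherian operators of bounded degree}\label{sec:operators}

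\subsection{Noether position}
We prove the first assertion of Theorem~\ref{thm:main}(3).

\begin{proposition}\label{prop:noether}
Let $\beta$ be as in Theorem~\ref{thm:canonical}, and put $b=\beta-c(\delta-1)-1$.
If $\bt$ is in Noether position, then $Q$ has a minimal set of Noetherian operators in $A[\partial_{\xx}]$ with coefficients in $A_{\le b}$.
\end{proposition}
\begin{proof}
The ring $S/\fp$ is finite of rank $e$ over $\KK[w,\bt]$.
After a linear change of $\xx$ we may assume that $L=\KK(\bt)(\xi_1)$.
Put $T=\KK[w,\bt,x_1]$.
Then $\fp\cap T=(F)$ with $\deg F=e$, and $F^m\in\fq$.
From \eqref{eq:duality} and the sequence $0\to T(-me)\to T\to T/(F^m)\to0$ we get
\[
\Omega\cong\Hom_T(S/\fq,T/(F^m))(me+c-1).
\]
By Theorem~\ref{thm:canonical}(2), the Hom module is generated at $\fp$ by homogeneous maps of degree at most $b$.
Set $w=1$.
We obtain $\KK[\bt,x_1]$-linear maps
\[
\psi_i\colon R/Q\longrightarrow\KK[\bt,x_1]/(F^m)
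\]
such that $\psi_i(f)$ has a representative of degree at most $\deg f+b$.

Now tensor with $\KK(\bt)$.
The source becomes $E$, and $\tau$ identifies the target with $\Lambda=L[y_1]/(y_1^m)$, compatibly with the natural map $\Lambda\to E$.
The $\psi_i$ are $\Lambda$-linear, hence $L$-linear, and they generate $\Hom_\Lambda(E,\Lambda)$ as an $E$-module.
For $0\le j<m$ let $N_{ij}\colon E\to L$ take the coefficient of $y_1^j$ in $\psi_i$.
For $f\in R$ this coefficient is the class of $\partial_{x_1}^j\psi_i(f)/j!$, so
\[
N_{ij}(\tau(f))\in A_{\le\deg f+b-j}.
\]
Expanding $\yy^\alpha=(\tau(\xx)-\xi)^\alpha$ gives $N_{ij}(\yy^\alpha)\in A_{\le|\alpha|+b-j}$.
If $|\alpha|>j$, then $y_1^{m-j-1}\yy^\alpha=0$ in $E$.
In that case $\psi_i(\yy^\alpha)\in y_1^{j+1}\Lambda$, and so $N_{ij}(\yy^\alpha)=0$.
It follows that $N_{ij}(\yy^\alpha)\in A_{\le b}$ for every $\alpha$.

Thus all the functionals $v\mapsto N_{ij}(\yy^\gamma v)$ are operators in $\cN$ with coefficients in $A_{\le b}$.
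If they all kill $v\in E$, then so does every element of $\Hom_\Lambda(E,\Lambda)$.
This forces $v=0$, since every finite $\Lambda$-module embeds in a free one.
Hence these functionals span $\Hom_L(E,L)$, and we extract a basis.
\end{proof}

\subsection{Arbitrary independent variables}
After a general linear change of all $n$ coordinates, Proposition~\ref{prop:noether} applies.
In the original coordinates the resulting operators still have order at most $m-1$ and coefficients in $A_{\le b}$, but they may involve $\partial_{\bt}$.
The next lemma, with $k=m-1$, removes $\partial_{\bt}$ and completes the proof of Theorem~\ref{thm:main}(3).

\begin{lemma}\label{lem:change}
Suppose that $Q$ has a set of Noetherian operators in $A[\partial_{\bt},\partial_{\xx}]$ of order at most $k$, with coefficients in $A_{\le b}$ for some integer $b$.
Then it has a minimal set in $A[\partial_{\xx}]$ with coefficients in $A_{\le b+2k(e-1)}$.
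\end{lemma}
\begin{proof}
Let $\nabla_i$ be the derivation of $L$ that extends $\partial/\partial t_i$.
In the notation of Lemma~\ref{lem:kronecker} we have $J\nabla_i\zeta=-(\partial_{t_i}F_0)(\bt,\zeta)$.
Hence $J\nabla_i(g(\bt,\zeta))\in A_{\le\deg g+e-2}$ for $g\in\KK[\bt,z]$.
With $\theta=J^2\in A_{\le2e-2}$, this gives
\[
\nabla_i\theta=2J\nabla_iJ\in A_{\le2e-3},\qquad
\theta\nabla_i\xi_j=J\nabla_i(F_j(\bt,\zeta))-\xi_jJ\nabla_iJ\in A_{\le2e-2}.
\]
Put $L_l=\theta^{-l}A_{\le b+2l(e-1)}$.
By the product rule, $L_{l+1}$ contains $L_l$, $\nabla_iL_l$ and $(\nabla_i\xi_j)L_l$.

For $a\in L$, the chain rule gives an identity of maps $R\to L$:
\[
a\,\partial_{t_i}\partial^\alpha=\nabla_i\circ(a\,\partial^\alpha)-(\nabla_ia)\,\partial^\alpha-\sum_ja(\nabla_i\xi_j)\,\partial_{x_j}\partial^\alpha .
\]
Each use of it lowers the order in $\partial_{\bt}$ by one.
So each of the given operators is a finite sum $N=\sum_\gamma\nabla^\gamma\circ N_\gamma$, where $N_\gamma\in L[\partial_{\xx}]$ has coefficients in $L_k$.

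Since $N$ kills $Q$, so do its iterated commutators with the $t_i$.
The commutator of $\nabla^\gamma\circ N_\gamma$ with $t_i$ is $\gamma_i\nabla^{\gamma'}\circ N_\gamma$, where $\gamma'$ is $\gamma$ with its $i$-th entry lowered by one.
Descending induction on $|\gamma|$ now shows that every $N_\gamma$ kills $Q$.
Conversely, a polynomial killed by all the $N_\gamma$ is killed by $N$.
So the operators $\theta^kN_\gamma$, for all $N$ and $\gamma$, form a set of Noetherian operators.
By Lemma~\ref{lem:functionals} it contains a minimal one.
\end{proof}

\subsection{Sharpness}
The two examples below prove the last sentence of Theorem~\ref{thm:main}.
In both, $\delta\ge2$, there is one independent variable $t$, the ideal $I$ has $c$ generators, and $P=(x_1,\dots,x_c)$.
So $e=1$ and $t$ is in Noether position.

\begin{example}\label{ex:operators}
Consider the ideal
\[
I=(x_1^\delta-t^{\delta-1}x_2,\ \dots,\ x_{c-1}^\delta-t^{\delta-1}x_c,\ x_c^\delta).
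\]
Chains of this kind are familiar from the effective Nullstellensatz \cite{Kollar}, and the case $c=\delta=2$ is \cite[Example 4.2]{CHKL}.
Here $m=\delta^c$ and $E=\KK(t)[x_1]/(x_1^m)$, with $x_i=x_1^{\delta^{i-1}}/t^{\delta^{i-1}-1}$.
Hence
\[
x_1^{m-1}-t^{b}(x_1\cdots x_c)^{\delta-1}\in Q,\qquad b=\delta^c-c(\delta-1)-1 .
\]
As $x_1^{m-1}\notin Q$, a set of Noetherian operators in $A[\partial_{\xx}]$ contains an operator in which $\partial_{x_1}^{m-1}$ has a nonzero coefficient in $A=\KK[t]$.
By the displayed relation, that coefficient is divisible by $t^b$.
So the bound in Theorem~\ref{thm:main}(3) is attained.
By Lemma~\ref{lem:change}, allowing $\partial_t$ does not lower it.
\end{example}

\begin{example}\label{ex:points}
The forms $x_i^\delta-x_c^\delta$, for $i<c$, define $\delta^{c-1}$ reduced lines through the origin of $\KK^c$.
Each is spanned by a vector $v$ with $v_c=1$.
Choose a linear form $\ell(\xx)$ that takes distinct nonzero values on these vectors, and let
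\[
I=(x_1^\delta-x_c^\delta,\ \dots,\ x_{c-1}^\delta-x_c^\delta,\ \ell(\xx)-t^{\delta-1}x_c).
\]
Over $\KK(t)$ the last generator is a linear form that vanishes on none of the lines.
So $P$ is a minimal prime of $I$, and $m=\delta^{c-1}$.
If $t_0^{\delta-1}=\ell(v)$ for one of the vectors $v$, then the slice $t=t_0$ of $\VV(I)$ contains a line through $(t_0,0)$, and this point is not good.
There are $(\delta-1)\delta^{c-1}=\delta^c-m$ such values $t_0$.
A polynomial outside $P$ that vanishes at all these points has degree at least $\delta^c-m$.
\end{example}

\subsection{Sampling and interpolation}
Theorem~\ref{thm:main} bounds the chance of drawing a bad sample.
It also reduces the reconstruction of the operators to one linear system whose size is known in advance.

\begin{corollary}\label{cor:interpolation}
Let $b$ be the applicable bound from Theorem~\ref{thm:main}(3).
\begin{enumerate}
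\item Let $\Sigma\subset\KK$ be finite, and draw $\bt_0$ uniformly from $\Sigma^d$.
With probability at least $1-e(\beta-m)/|\Sigma|$, every point of $V$ over $\bt_0$ is good.
\item Let $p_1,\dots,p_k\in V$ be such that no nonzero element of $A_{\le b+\delta}$ vanishes at all of them; for instance, take $\dim_\KK A_{\le b+\delta}$ general points.
Consider the operators $N\in A[\partial_{\xx}]$ of order less than $m$, with coefficients in $A_{\le b}$, that satisfy the $\KK$-linear conditions $N|_{p_i}\in\DD_{p_i}[I]$ for all $i$.
They form a set of Noetherian operators for $Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Theorem~\ref{thm:main}(2) and B\'ezout's theorem, the points that are not good lie in a closed set that is empty or has pure dimension $d-1$ and degree at most $e(\beta-m)$.
Its image in $\KK^d$ lies on a hypersurface of at most that degree.
Apply the Schwartz--Zippel lemma.

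(2) Let $N$ satisfy the conditions, and let $f\in I$ have degree at most $\delta$.
The value of the functional $N$ on $\yy^\alpha\tau(f)$ lies in $A_{\le b+\delta}$.
At $p=(\bt_0,\xx_0)$ it evaluates to $(N|_p\bullet((\xx-\xx_0)^\alpha f))(p)$.
It therefore vanishes at every $p_i$, so it is zero, and $N\in\cN$.
Conversely, the operators of Theorem~\ref{thm:main}(3) satisfy the conditions.
\end{proof}

\begin{remark}
The bound $b$ concerns a well-chosen minimal set.
The algorithms of \cite{CHKL} use the basis in reduced echelon form.
Its coefficients are quotients of $m\times m$ minors of the coefficient matrix of our set, hence quotients of elements of $A_{\le mb}$.
\end{remark}

\section{Embedded primes}\label{sec:embedded}

We now drop the assumption that $P$ is minimal over $I$.
Let $P\supseteq I$ be any prime of height $c$ with $P\cap\KK[\bt]=0$.
Let $Q_k$ be the $P$-primary component of $I+P^{k+1}$, and for $k\ge-1$ put
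\[
W_k=\frac{(I:P^\infty)\cap(I+P^{k+1})}{I},\qquad \varepsilon_k(I,P)=\length\,(W_k)_P .
\]
The prime $P$ is associated to $I$ exactly when $\varepsilon_{-1}(I,P)>0$.
This number is the dimension of the excess dual space of \cite{CHL}, and it is the number of operators at $P$ in a minimal differential primary decomposition \cite{CS}.
For an associated prime, $Q_k$ can serve as the $P$-primary component of $I$ exactly when $\varepsilon_k(I,P)=0$.
The least such $k$ gives the canonical component of Ortiz \cite{Ortiz}.

We show that all these data can be read from a single slice.
Recall that $R/I$ is \emph{normally flat} along $P$ at $p$ if each $(I+P^k)/(I+P^{k+1})$ is free over $A$ at $p$.

\begin{theorem}\label{thm:embedded}
Let $p=(\bt_0,\xx_0)\in V$, with maximal ideal $\mm_p$, be a point at which $V\to\KK^d$ is \'etale.
\begin{enumerate}
\item The ring $R/I$ is normally flat along $P$ at $p$ if and only if, for every $k\ge0$, some minimal set of Noetherian operators for $Q_k$ in $R[\partial_{\xx}]$ specializes to a basis of the elements of $\DD_p[I]$ of order at most $k$.
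\item For $p$ in a dense open subset of $V$, these conditions hold and
\[
\varepsilon_k(I+(\bt-\bt_0),\mm_p)=\varepsilon_k(I,P)\qquad\text{for all }k\ge-1 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Locally at $p$ we have $P+(\bt-\bt_0)=\mm_p$.
So the elements of $\DD_p[I]$ of order at most $k$ form $\DD_p[I+P^{k+1}]$.
By Proposition~\ref{prop:good}, the second condition says that all the rings $(R/(I+P^{k+1}))_p$ are Cohen--Macaulay of dimension $d$.
By the depth lemma, this holds exactly when each $((I+P^k)/(I+P^{k+1}))_p$ is zero or has depth $d$.
Since $A_p$ is regular of dimension $d$, that means that these modules are free.

(2) Normal flatness on a dense open set follows from generic freeness, applied to the finitely generated $A$-algebra $\bigoplus_k(I+P^k)/(I+P^{k+1})$.

Put $W=W_{-1}$.
By the Artin--Rees lemma, $W_{k_1}=0$ for some $k_1$.
By prime avoidance, some $g\in P$ is a nonzerodivisor on $R/(I:P^\infty)$.
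Write $(-)^\circ$ for reduction modulo $(\bt-\bt_0)$ followed by localization at $p$.
By generic freeness over $\KK[\bt]$, for general $\bt_0$ this functor preserves any prescribed finite list of finite exact sequences of finite $R$-modules.
We prescribe
\begin{gather*}
0\to W\to R/I\to R/(I:P^\infty)\to0,\qquad 0\to R/(I:P^\infty)\xrightarrow{\,g\,}R/(I:P^\infty),\\
0\to W_k\to W\to R/(I+P^{k+1})\qquad(k\le k_1),
\end{gather*}
together with a prime filtration of each of these $W_k$.
As $P$ generates the maximal ideal of $R^\circ$, the first two sequences identify $W^\circ$ with the $\mm_p$-power torsion of $(R/I)^\circ$.
The third identifies $W_k^\circ$ with $W^\circ\cap\mm_p^{k+1}(R/I)^\circ$.
Thus $\varepsilon_k(I+(\bt-\bt_0),\mm_p)=\length W_k^\circ$ for $k\le k_1$.

In the filtration of $W_k$, the quotient $R/P$ occurs $\varepsilon_k(I,P)$ times, and $(R/P)^\circ=\KK$.
The other quotients are $R/P'$ with $P'\supsetneq P$.
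Such a prime contains a nonzero element of $\KK[\bt]$, so $(R/P')^\circ=0$ for general $\bt_0$.
This proves the equality for $k\le k_1$.
For larger $k$ both sides are zero.
\end{proof}

\begin{remark}
By the proof of Lemma~\ref{lem:kronecker}, the relations displayed there lift to polynomials of degree at most $e$ that generate $PR_P$.
So $Q_k$ is an isolated component of an ideal generated in degrees at most $\max(\delta,(k+1)e)$, and Theorem~\ref{thm:main}(3) bounds its Noetherian operators with this number in place of $\delta$.
We do not bound the least admissible $k$, and we do not address how to find points on an embedded component; for the latter see \cite{KL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andersson} M.~Andersson, \emph{A pointwise norm on a non-reduced analytic space}, arXiv:1811.09098.

\bibitem{AL} M.~Andersson and R.~L\"ark\"ang, \emph{The $\bar\partial$-equation on a non-reduced analytic space}, Math. Ann. 374 (2019); arXiv:1703.01861.

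\bibitem{BN} G.~Binyamini and D.~Novikov, \emph{Multiplicity operators}, Israel J. Math. 210 (2015); arXiv:1309.1868.

\bibitem{Bjork} J.-E.~Bj\"ork, \emph{Residues and $\mathcal D$-modules}, in: The Legacy of Niels Henrik Abel, Springer, 2004.

\bibitem{BMP} T.~Brazelton, S.~McKean and S.~Pauli, \emph{B\'ezoutians and the $\mathbb A^1$-degree}, arXiv:2103.16614.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CP} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem{CHKL} J.~Chen, M.~H\"ark\"onen, R.~Krone and A.~Leykin, \emph{Noetherian operators and primary decomposition}, J. Symbolic Comput. 110 (2022), 1--23; arXiv:2006.13881. Numbering refers to the arXiv version.

\bibitem{CHL} J.~Chen, M.~H\"ark\"onen and A.~Leykin, \emph{Local dual spaces and primary decomposition}, arXiv:2401.00597.

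\bibitem{Chistov} A.~L.~Chistov, \emph{Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal}, St. Petersburg Math. J. 20 (2009).

\bibitem{CHS} Y.~Cid-Ruiz, R.~Homs and B.~Sturmfels, \emph{Primary ideals and their differential equations}, Found. Comput. Math. 21 (2021); arXiv:2001.04700.

\bibitem{CS} Y.~Cid-Ruiz and B.~Sturmfels, \emph{Primary decomposition with differential operators}, Int. Math. Res. Not. 2023, no.~14, 12119--12147.

\bibitem{DSS} A.~Damiano, I.~Sabadini and D.~C.~Struppa, \emph{Computational methods for the construction of a class of Noetherian operators}, Experiment. Math. 16 (2007); arXiv:math/0411574.

\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Higher Castelnuovo theory}, Ast\'erisque 218 (1993).

\bibitem{Kollar} J.~Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

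\bibitem{KL} R.~Krone and A.~Leykin, \emph{Numerical algorithms for detecting embedded components}, J. Symbolic Comput. 82 (2017), 1--18.

\bibitem{Mumford} D.~Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970.

\bibitem{Nagata} M.~Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem{OAI} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Ortiz} V.~Ortiz, \emph{Sur une certaine d\'ecomposition canonique d'un id\'eal en intersection d'id\'eaux primaires dans un anneau noeth\'erien commutatif}, C. R. Acad. Sci. Paris 248 (1959).

\bibitem{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

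\bibitem{Stanley} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\end{thebibliography}

\end{document}
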